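\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}

\newcommand{\cc}{\mathfrak c}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ulim}[1]{#1\text{-}\lim}
\DeclareMathOperator{\ord}{o}
\DeclareMathOperator{\Hom}{Hom}

\title[Countably compact topologies with prescribed sequences]
{Countably compact group topologies with prescribed convergent sequences
on Abelian groups of size continuum and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

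\begin{document}

\begin{abstract}
We prove in ZFC that an infinite countably compact Abelian group $G$ can be
given a countably compact group topology with non-trivial convergent sequences
whenever $r(G)=|G|^\omega\le 2^\cc$, and whenever its torsion part has size
greater than $2^\cc$. If $0^\#$ does not exist, the same holds for all reduced
and all torsion-free $G$ of size greater than $2^\cc$. For torsion-free groups
of infinite size $\kappa=\kappa^\omega<(2^\cc)^{+\omega}$, we determine in ZFC
exactly which sequences have a subsequence that converges to $0$ in some
countably compact group topology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

Question 24 of Dikranjan and Shakhmatov \cite{DS} asks whether every infinite
group that carries a countably compact group topology carries one with a
non-trivial convergent sequence. The answer is positive for torsion Abelian
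groups \cite{GGT}. For non-torsion Abelian groups of size $\cc$, Bellini, Boero,
Castro-Pereira, Rodrigues and Tomita \cite{BBCRT} gave a positive answer under
$\mathfrak p=\cc$. This assumption was replaced in \cite{BBRT} by the existence
of many selective ultrafilters. Bellini, Rodrigues and Tomita \cite{BRT} forced
a positive answer for Abelian groups of size at most $2^\cc$.

More is known about topologies \emph{without} non-trivial convergent sequences.
After the Boolean example of Hru\v s\'ak, van Mill, Ramos-Garc\'ia and Shelah
\cite{HMRS}, Trianon Fraga and Rodrigues \cite{TR} obtained in ZFC such a
countably compact topology on every torsion-free Abelian group of size $\cc$.
Bellini, Hart, Rodrigues and Tomita \cite{BHRT} obtained one on the free Abelian
group of any infinite size $\kappa=\kappa^\omega$, from $\cc$ incomparable
selective ultrafilters.

This article removes $\mathfrak p=\cc$ from the theorem of \cite{BBCRT} and
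extends that theorem in two directions. First, Question 24 has a positive answer
for an Abelian group $G$ in each of the following cases (Theorem
\ref{main} and Corollary \ref{nolarge}):
\begin{itemize}
\item in ZFC, if the free rank satisfies $r(G)=|G|^\omega\le2^\cc$;
\item in ZFC, if the torsion part of $G$ has size greater than $2^\cc$;
\item if $0^\#$ does not exist, $|G|>2^\cc$, and $G$ is reduced or
torsion-free. The last restriction is not needed when $2^\cc<\cc^{+\omega}$.
\end{itemize}
The first case contains all the groups treated in \cite{BBCRT}.

Second, in torsion-free groups the convergent sequence can be prescribed up to
thinning. The only obstruction is that the cosets of the subgroups $mG$ are
sequentially closed in every countably compact group topology (Theorem
\ref{prescribed}).

We do not settle Question 24 for all Abelian groups. A counterexample would have
torsion part of size at most $2^\cc$. It would either satisfy
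$r(G)<|G|^\omega$, or have size greater than $2^\cc$ and fall outside Theorem
\ref{main}(c).

Several ideas are borrowed. Making a sequence converge together with its roots
comes from \cite{BBCRT}. Ultrafilters of sets that almost fill long blocks come
from \cite{HMRS,TR}. From \cite{BHRT} we take the use of one ultrafilter for a
whole free group of sequences, obtained by bounding denominators. As in these
papers, a character is first made to meet countably many requirements and is
then defined by recursion. Section \ref{secnarrow} uses Jensen matrices
\cite{FM} and is modelled on the usual constructions of cofinal Kurepa families.

\subsection{Basic results, notation and terminology}

Groups are Abelian and group topologies are Hausdorff. We write $t(G)$ for the
torsion part of $G$, $r(G)$ for its free rank and $G[n]$ for $\{g:ng=0\}$. The
order of an element $g$ is $\ord(g)$, with the convention that $\ord(g)=0$ if the
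order is infinite. This also applies to sequences, as elements of $G^\omega$.
For the algebraic facts that we use, see \cite{Fuchs}. ``Almost all'' means
``all but finitely many''.

Let $\T=\mathbb R/\Z$, so that $\T[0]=\T$, and let $\|y\|$ be the distance from
$y\in\T$ to $0$. A \emph{character} is a homomorphism into $\T$. Characters
extend from subgroups. A subgroup of the compact group $\Hom(G,\T)$ is dense if
it separates the points of $G$.

A space is countably compact if and only if each sequence in it has a $\U$-limit
for some free ultrafilter $\U$ on $\omega$. Its product with a compact space is
then countably compact. A countably compact group is precompact and Baire, and
its continuous characters separate points. It has size at least $\cc$ if it is
infinite, and free rank at least $\cc$ if it is non-torsion \cite{DSmem}.

Kunen \cite{Kunen} proved in ZFC that there are $2^\cc$ weak P-points in
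$\omega^*$. A countable set of weak P-points is discrete, so its members contain
pairwise disjoint sets.

Let $\Sq(\mu,\kappa)$ be the following statement:
\begin{quote}
$\square_\lambda$ holds and $\lambda^\omega=\lambda^+$, for every cardinal
$\lambda$ of countable cofinality with $\mu<\lambda\le\kappa$.
\end{quote}
It is vacuous if $\kappa<\mu^{+\omega}$. If $0^\#$ does not exist, Jensen's
covering theorem gives the Singular Cardinal Hypothesis (SCH) and
$\square_\lambda$ for all singular $\lambda$ \cite{Devlin,Jech}. In that case
$\Sq(\cc,\kappa)$ holds for every $\kappa$.

\begin{defin}
A sequence $a$ in a torsion-free group $G$ is \emph{algebraically null} if
$\{n:a(n)\in g+mG\}$ is finite whenever $m\ge0$ and $g\in G\setminus mG$.
\end{defin}

Examples are $(n!x)_n$, any sequence of distinct basis elements of a free group,
and any injective sequence in a vector space over $\Q$.

\section{Countably compact group topologies with convergent sequences}

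We state five propositions and deduce the theorems from them. The propositions
are proved in Sections 3--7. In the first four, $G$ is a group of uncountable
size $\kappa$.

\begin{defin}
A \emph{frame} for $G$ consists of a group $D=D_0\oplus D_1\supset G$, where
$D_0$ is a countable vector space over $\Q$ and
$D_1=(\Q\oplus\Q/\Z)^{(\kappa)}$, and of a family $\HH=\{h_0,h_1,\dots\}$ of
sequences in $G\cap D_0$.

A sequence $u\in D^\omega$ is \emph{negligible} if there are a finite
$B\subset\HH$ and $L\in\omega$ such that, for every $N$, almost all $u(k)$ are
sums of at most $L$ elements $\pm h(n)$ with $h\in B$ and $n\ge N$.

A sequence is \emph{tame} if it is a constant plus a negligible sequence. It is
\emph{wild} if it has no tame subsequence.
\end{defin}

The tame sequences form a group. Almost all terms of a negligible sequence lie
in $G\cap D_0$. Hence, if all members of $\HH$ converge to $0$ in a group
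topology on $G$, then every tame sequence in $G$ converges in $G$.

Let $Y$ be the group of characters $\chi$ of $D$ such that $\chi(h(n))\to0$ for
each $h\in\HH$. For finite $B\subset\HH$, finite $F\subset D$ and $\eps>0$, put
\[
V(B,F,\eps)=\{\chi\in Y:\|\chi(c)\|<\eps
\text{ for all }c\in F\cup\{h(n):h\in B,\ n\in\omega\}\}.
\]
These sets form a filter base $\mathcal V$.

\begin{prop}\label{frame}
Let $a\in G^\omega$. Suppose that either $a(n)=n!x$ for some $x$ of infinite
order, or $G$ is torsion-free and $a$ is algebraically null. Then $G$ has a
frame such that $\HH$ contains a subsequence of $a$ and:
\begin{enumerate}[label=(N\arabic*)]
\item if $u$ is negligible, $g\in G$, $m\ge1$ and $g+u(k)\in mG$ for almost all
$k$, then there is a negligible $u'$ with $mu'(k)=u(k)$ for almost all $k$;
\item $Y$ is dense in $\Hom(D,\T)$;
\item if $v\in D^\omega$, $V\in\mathcal V$ and
$\sup_{\chi\in V}\|\chi(v(k))\|\le1/8$ for infinitely many $k$, then $v$ has a
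tame subsequence.
\end{enumerate}
\end{prop}

Fix such a frame.

\begin{lem}\label{pure}
If $w\in G^\omega$, $m\ge1$ and $mw$ is tame, then $w-w'$ is tame for some
$w'\in G[m]^\omega$.
\end{lem}

\begin{proof}
Write $mw=g+u$ with $u$ negligible. Then $g\in G$, and (N1) gives $u'$. Choose
$k_0$ such that $u'(k)\in G\cap D_0$ and $mu'(k)=u(k)$ for $k\ge k_0$. Put
$w'(k)=0$ for $k<k_0$, and
\[
w'(k)=w(k)-u'(k)-\bigl(w(k_0)-u'(k_0)\bigr)\qquad(k\ge k_0).\qedhere
\]
\end{proof}

For $l\ge1$ define
\[
\eps_l=\frac1{2^l\,l!},\qquad M_l=1+l+\sum_{1\le t<l}tN_t,\qquad
N_l=4l^2\eps_l^{-M_l}.
\]
Split $\omega$ into consecutive intervals $I_1,I_2,\dots$ with $|I_l|=N_l$. Let
$Y_l$ be the set of $\chi\in Y$ with $\|\chi(h_r(n))\|\le\eps_l$ for all
$r\le l$ and all $n$.

\begin{defin}
A finite set $\W\subset D^\omega$ is \emph{$l$-good} if, for all choices of
$y_{w,k}\in\T[\ord(w)]$ $(w\in\W,\ k\in I_l)$, some $\chi\in Y_l$ satisfies
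$\|\chi(w(k))-y_{w,k}\|\le\eps_l$ for all these $w$ and $k$.

The group $\Pi$ of permutations of $\kappa$ acts on $D$, fixing $D_0$ pointwise,
and so it acts on $D^\omega$. A set $\mathcal S\subset D^\omega$ is
\emph{narrow} if each finite power of $\mathcal S$ meets only countably many
$\Pi$-orbits.
\end{defin}

\begin{prop}\label{subseq}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $s\in G^\omega$ and $ms$ is wild for all $m\ge1$, then $s$ has a
subsequence $w$ such that $\ord(w)=0$ and $\{l!w\}$ is $l$-good for all $l$.
\item If $\mathcal S\subset G^\omega$ is narrow, there are a strictly increasing
$j:\omega\to\omega$ and sets $\B_m\subset G^\omega$ $(m\in\omega)$ such that:
\begin{enumerate}[label=(\roman*)]
\item for each $s\in\mathcal S$ there is $m$ such that $s\circ j$ is an integer
combination of members of $\B_m$ plus a tame sequence;
\item each finite subset of $\B_m$ is $l$-good for almost all $l$;
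\item each $w\in\B_m$ has infinite order, or has order a power of a prime $p$
with $G[p]$ infinite;
\item the terms of each $w\in\B_m$ lie in the group generated by $D_0$ and the
terms of the members of $\mathcal S$.
\end{enumerate}
\end{enumerate}
\end{prop}

Limits will be taken from a \emph{reservoir}. This is an independent set
$X\subset G$ of elements of infinite or prime power order, with
$\langle X\rangle\cap D_0=0$, partitioned into sets $X_\xi$ $(\xi<\omega_1)$.
The condition on $D_0$ can always be met by deleting countably many elements.
For $x\in X$ choose a divisible hull $H_x\subset D$ of $\langle x\rangle$. Then
$D=D_0\oplus H\oplus\bigoplus_{x\in X}H_x$ for some $H$. Put
\[
D(\xi)=D_0\oplus H\oplus\bigoplus_{\eta<\xi}\ \bigoplus_{x\in X_\eta}H_x .
\]
Every sequence in $D$ lies in some $D(\xi)$ with $\xi<\omega_1$.

\begin{prop}\label{hom}
Let $X$ be a reservoir and let $|\Lambda|\le2^\cc$. For $i\in\Lambda$, let
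$\xi_i<\omega_1$ and $\B_i\subset(G\cap D(\xi_i))^\omega$. Let
$x_{i,w}\in X_{\xi_i}$ $(i\in\Lambda,\ w\in\B_i)$ be pairwise distinct, with
$\ord(x_{i,w})=\ord(w)$. Assume one of the following:
\begin{enumerate}[label=(\Alph*)]
\item each finite subset of each $\B_i$ is $l$-good for almost all $l$;
\item each $\B_i$ is a singleton $\{w\}$, where $\ord(w)=0$ and $\{l!w\}$ is
$l$-good for all $l$, and a countably compact group topology $\tau$ on $G$ is
given.
\end{enumerate}
Then there are a group topology $\sigma$ on $G$ and free ultrafilters $\U_i$
such that each $h\in\HH$ converges to $0$ and $\ulim{\U_i}w=x_{i,w}$ for all
$i\in\Lambda$ and $w\in\B_i$. In case {\rm(B)}, $\sigma$ is coarser than $\tau$
on $G[n]$ for every $n\ge1$.
\end{prop}

\begin{prop}\label{narrow}
If $\mu=\mu^\omega$ is infinite and $\Sq(\mu,\kappa)$ holds, then $D^\omega$ is
a union of $\mu$ narrow sets.
\end{prop}

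\begin{prop}\label{torsion}
Suppose that a group $G$ admits a countably compact group topology, but none
with non-trivial convergent sequences. Then, for every prime $p$:
\begin{enumerate}[label=(\roman*)]
\item $G[p]$ is finite, or $|(p^kG)[p]|=|G[p]|\ge\cc$ for all $k$;
\item the reduced part of the $p$-primary component of $G$ has size at most
$\cc$;
\item $|G[p]|\le2^\cc$.
\end{enumerate}
In particular, $|t(G)|\le2^\cc$.
\end{prop}

We now put these together.

\begin{teo}\label{direct}
Let $\kappa=|G|=r(G)=\kappa^\omega$ and
$\mu=\mu^\omega\le\min\{\kappa,2^\cc\}$ be infinite, and assume
$\Sq(\mu,\kappa)$. Suppose that $|(p^kG)[p]|=|G[p]|^\omega\ge\mu$ for all $k$
whenever $p$ is prime and $G[p]$ is infinite. If $a$ is as in Proposition
\ref{frame}, then $G$ has a countably compact group topology in which a
subsequence of $a$ converges to $0$.
\end{teo}

\begin{proof}
Take the frame of Proposition \ref{frame}. For each $p$ with $G[p]$ infinite,
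choose by recursion an independent family in $G[p]$, split into parts of size
$|G[p]|$ indexed by $(k,\xi)\in\omega\times\omega_1$, with part $(k,\xi)$ inside
$p^kG$. Replace each member of that part by a $p^k$-th root. The family stays
independent. Adding elements of infinite order, we get a reservoir in which each
$X_\xi$ has $\kappa$ elements of infinite order and $|G[p]|$ elements of order
$p^{k+1}$, for all these $p$ and all $k$.

By Proposition \ref{narrow}, cover $D^\omega$ by narrow sets
$\mathcal S_\gamma$ $(\gamma<\mu)$. Apply Proposition \ref{subseq}(b) to
$\mathcal S_\gamma\cap(G\cap D(\xi))^\omega$ to get sets
$\B_{\xi,\gamma,m}\subset(G\cap D(\xi))^\omega$. For fixed $\xi$, consider the
triples $(\gamma,m,w)$ with $w\in\B_{\xi,\gamma,m}$. There are at most $\kappa$
of them, and at most $\mu\cdot|G[p^{k+1}]|^\omega=|G[p]|$ of them have
$\ord(w)=p^{k+1}$. So they can be assigned distinct elements of $X_\xi$ of the
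right orders.

Apply Proposition \ref{hom}(A) with $\Lambda=\omega_1\times\mu\times\omega$.
Every sequence in $G$ has a subsequence that is a combination of members of one
$\B_i$ plus a tame sequence. This subsequence has a $\U_i$-limit in $G$.
\end{proof}

\begin{teo}\label{prescribed}
Let $G$ be a torsion-free group of infinite size $\kappa=\kappa^\omega$. Suppose
that $\kappa<(2^\cc)^{+\omega}$ or, more generally, that $\Sq(2^\cc,\kappa)$
holds. For a sequence $a$ in $G$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item some subsequence of $a$ converges to $0$ in some countably compact group
topology on $G$;
\item some subsequence of $a$ is algebraically null.
\end{enumerate}
\end{teo}

\begin{proof}
Theorem \ref{direct} with $\mu=\min\{\kappa,2^\cc\}$ shows that (ii) implies
(i). Conversely, suppose that $g+my_n\to0$ in a countably compact group
topology. If $y$ is an ultrafilter limit of $(y_n)$, then $g+my=0$, so
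$g\in mG$. Thus a sequence converging to $0$ is algebraically null.
\end{proof}

Thinning cannot be avoided. Let $G$ be free and $x\ne0$. The elements $k\,n!x$
with $1\le k\le n+1$ form an algebraically null sequence. If a character $\chi$
tends to $0$ on it, then $\|\chi((n+1)!x)\|=(n+1)\|\chi(n!x)\|$ for large $n$,
so $\chi(x)$ has finite order. If the sequence converged to $0$ in a countably
compact group topology, $\langle x\rangle$ would therefore have only countably
many continuous characters. Its closure would be metrizable and hence compact,
which is impossible for a non-zero free group.

\begin{teo}\label{main}
Let $G$ be an infinite group that admits a countably compact group topology.
Then it admits one with non-trivial convergent sequences in each of these cases:
\begin{enumerate}[label=(\alph*)]
\item $r(G)=|G|^\omega\le2^\cc$;
\item $|t(G)|>2^\cc$;
\item $r(G)=|G|^\omega$, $\Sq(\cc,|G|)$ holds, and $|G[p]|^\omega=|G[p]|$
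whenever $p$ is prime and $G[p]$ is infinite.
\end{enumerate}
\end{teo}

\begin{proof}
Case (b) is contained in Proposition \ref{torsion}. In case (c) we may assume
condition (i) of that proposition, and then Theorem \ref{direct} applies with
$\mu=\cc$ and $a(n)=n!x$, where $x$ has infinite order.

In case (a), let $\tau$ be the given topology and take a frame for the same $a$.
Here $\kappa=|G|=r(G)=\kappa^\omega$. Choose a reservoir of elements of infinite
order with $|X_\xi|=\kappa$ for all $\xi$. Let $\Lambda$ be the set of
$s\in G^\omega$ such that $ms$ is wild for all $m\ge1$, so that
$|\Lambda|\le\kappa\le2^\cc$. For $s\in\Lambda$, let $\B_s$ consist of the
subsequence given by Proposition \ref{subseq}(a). Choose $\xi_s$ with
$s\in D(\xi_s)^\omega$, assign distinct limits in the sets $X_{\xi_s}$, and let
$\sigma$ be given by Proposition \ref{hom}(B). A subsequence of $a$ converges to
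$0$ in $\sigma$, and each $s\in\Lambda$ has an ultrafilter limit.

Any other $s\in G^\omega$ has a subsequence $w$ with $mw$ tame for some $m\ge1$.
By Lemma \ref{pure}, $w$ is a tame sequence plus some $w'\in G[m]^\omega$. The
group $G[m]$ is countably compact in $\tau$, hence in $\sigma$. So $w'$, and
therefore $w$, has an ultrafilter limit in $\sigma$.
\end{proof}

A non-torsion countably compact group of size $\cc$ has free rank $\cc$, so case
(a) contains the theorem of \cite{BBCRT}, now in ZFC. For large groups we obtain
the following.

\begin{cor}\label{nolarge}
Assume that $0^\#$ does not exist. Let $G$ be a countably compact group with
$|G|>2^\cc$. If $G$ is reduced, or $G$ is torsion-free, or
$2^\cc<\cc^{+\omega}$, then $G$ admits a countably compact group topology with
non-trivial convergent sequences.
\end{cor}

\begin{proof}
Suppose not. By Proposition \ref{torsion}, $|t(G)|\le2^\cc$, so $r(G)=|G|$. By
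the same proposition, each infinite $G[p]$ has size $\cc^{+n}$ for some
$n\in\omega$, so $|G[p]|^\omega=|G[p]|$. To contradict Theorem \ref{main}(c), it
remains to show that $\kappa=|G|$ satisfies $\kappa^\omega=\kappa$. (Under GCH
this is due to van Douwen \cite{vD}.) By SCH it suffices to exclude
$\operatorname{cf}\kappa=\omega$, so assume this equality.

Call a subgroup \emph{saturated} if it contains the closure of each of its
subsets of size at most $\cc$ that lies in a separable subspace of $G$. Such a
closure has size at most $2^\cc$. Closing off in $\cc^+$ steps puts any set of
size $\nu<\kappa$ into a saturated subgroup of size at most $(\nu+2^\cc)^\cc$,
which is less than $\kappa$ by SCH. Thus $G=\bigcup_nG_n$, where each $G_n$ is
saturated and of infinite index.

Let $C$ be the closure of a countable subgroup that meets infinitely many cosets
of each $G_n$. Since $C$ has weight at most $\cc$, each $C\cap G_n$ is closed.
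By the Baire property one of them is open in $C$, and so has finite index in the
precompact group $C$. This is a contradiction.
\end{proof}

\section{Proof of Proposition \ref{frame}}

For a finite subset $F$ of a group, an element $d$ and $\eps>0$, put
\[
|d|_{F,\eps}=\sup\{\|\chi(d)\|:\chi\text{ is a character and }
\|\chi(c)\|<\eps\text{ for all }c\in F\}.
\]
This number does not depend on the ambient group.

\begin{lem}\label{polar}
The set $\{d:|d|_{F,\eps}\le1/4\}$ is a finite subset of $\langle F\rangle$. In
a torsion-free group, $|d|_{F,\eps}>0$ for all $d\ne0$.
\end{lem}

\begin{proof}
If $d\notin\langle F\rangle$, some character vanishes on $F$ and has
$\|\chi(d)\|\ge1/3$. Write $\langle F\rangle$ as the sum of a finite group and
$\Z^r$, and let $f:\langle F\rangle\to\Z$ be one of the $r$ coordinates. There
is $t_0>0$ such that all the characters $tf+\Z$ with $0\le t\le t_0$ occur in
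the supremum. Hence $|d|_{F,\eps}\ge\min\{t_0|f(d)|,1/2\}$ on
$\langle F\rangle$. Both assertions follow.
\end{proof}

Fix a free ultrafilter $\U$. Regard $G$ as the subgroup of constants in
$G^*=G^\omega/\U$. We claim that there is a countable torsion-free subgroup
$A\subset G^*$ containing $[a]$ such that
\begin{equation}\label{star}
z\in A,\quad g\in G,\quad m\ge0,\quad z+g\in mG^*
\quad\Longrightarrow\quad z\in mA.
\end{equation}

If $a(n)=n!x$, let $A$ consist of the classes of the sequences $((qn!)x)_n$ with
$q\in\Q$, which are defined for large $n$. Then $A$ is divisible and
$A\cap G=0$, so \eqref{star} holds.

In the other case, let $A$ consist of the $z$ with $rz=c[a]$ for some $r\ge1$
and $c\in\Z$. This is a pure subgroup of rank at most one. If $z+g\in mG^*$,
then $ca(k)+rg\in rmG$ for infinitely many $k$. When $c\ne0$, these $a(k)$ lie
in one coset of $m'G$, where $m'=rm/\gcd(c,rm)$. As $a$ is algebraically null,
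they lie in $m'G$. So, whatever $c$ is, $ca(k)\in rmG$ for these $k$. Hence
$g\in mG$ and $z\in mA$, which proves the claim.

Choose a representative $\hat z\in G^\omega$ of each $z\in A$, with $\hat0=0$,
so that all their terms lie in one countable torsion-free subgroup of $G$. Let
$D_0$ be a divisible hull of that subgroup inside a divisible hull of $G$. A
complement of $D_0$ embeds in $D_1$, so $G\subset D_0\oplus D_1$. In
$D_0^*=D_0^\omega/\U$ the sum $D_0\oplus A$ is direct. For $B\subset A$, write
$B(k)=\{\hat z(k):z\in B\}$.

\begin{lem}\label{step}
Let $F\subset D_0$ and $B\subset A$ be finite, and let $\eps,\eta>0$. The
following hold for all $k$ in some member of $\U$.
\begin{enumerate}
\item For each character $\chi$ of $D_0$ there is a character $\chi'$ with
$\|\chi'-\chi\|<\eta$ on $F$ and $\|\chi'\|<\eta$ on $B(k)$.
\item Each $d\in D_0$ with $|d|_{F\cup B(k),\eps}\le1/4$ has the form
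$d'+\hat z(k)$, where $d'\in D_0$, $z\in A$ and
\[
|d'|_{F,\eps}+|z|_{B,\eps}\le|d|_{F\cup B(k),\eps}+\eta.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The characters $[w]\mapsto\ulim{\U}\chi_k(w(k))$, where the $\chi_k$ are
characters of $D_0$, form a group that separates the points of $D_0^*$. They are
therefore dense in $\Hom(D_0^*,\T)$.

(1) Suppose that $\chi_k$ is a counterexample for $\U$-many $k$, and let
$\chi=\ulim{\U}\chi_k$. Approximate the character $\chi\oplus0$ of $D_0\oplus A$
within $\eta/2$ on $F\cup B$ by one arising from a sequence $(\chi'_k)$. Then
$\chi'_k$ works for $\chi_k$ for $\U$-many $k$, a contradiction.

(2) Suppose that $d_k$ is a counterexample for $\U$-many $k$. Put $d=[(d_k)]$
and $r=\ulim{\U}|d_k|_{F\cup B(k),\eps}\le1/4$. By density,
$|d|_{F\cup B,\eps}\le r$. By Lemma \ref{polar}, $d=d'+z$ with
$d'\in\langle F\rangle$ and $z\in\langle B\rangle$. Let $\chi$ and $\psi$ be
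characters of $D_0$ and $A$ that occur in the suprema defining $|d'|_{F,\eps}$
and $|z|_{B,\eps}$. Testing with $\chi\oplus0$ and $0\oplus\psi$ shows that
$\|\chi(d')\|$ and $\|\psi(z)\|$ are at most $1/4$. So these norms add for one
of the characters $\chi\oplus(\pm\psi)$. Thus
$|d'|_{F,\eps}+|z|_{B,\eps}\le r$. Since $d_k=d'+\hat z(k)$ for $\U$-many $k$,
we again have a contradiction.
\end{proof}

Enumerate $A=\{z_n:n\in\omega\}$ and $D_0=\{c_n:n\in\omega\}$, with $z_0=0$ and
$c_0=0$. Enumerate as $(F_t,B_t,\delta_t)$ all triples consisting of a finite
subset of $D_0$, a finite subset of $A$ and a positive rational. We choose
$k_0<k_1<\cdots$ among the indices where $a$ agrees with the representative of
$[a]$, and put
\[
b_z(n)=\hat z(k_n),\qquad\HH=\{b_z:z\in A\}.
\]
Thus $\HH$ contains a subsequence of $a$.

At step $n$, let $A_n=\{z_0,\dots,z_n\}$ and
$F_t^n=F_t\cup\bigcup_{i<n}B_t(k_i)$. Let $E_n$ be the finite set of sums
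$c_r+\sum_{i<n}b_{y_i}(i)$ with $r\le n$ and $y_i\in A_n$. By \eqref{star} and
Lemma \ref{step}, we can choose $k_n$ so that:
\begin{enumerate}[label=(\roman*)]
\item $b_{y+z}(n)=b_y(n)+b_z(n)$ for $y,z\in A_n$;
\item $b_z(n)+g\notin mG$ if $1\le m\le n$, $z\in A_n\setminus mA$ and
$g\in E_n\cap G$;
\item Lemma \ref{step}(1) holds at $k_n$ for $E_n$, $A_n$ and $\eta=2^{-n}$;
\item Lemma \ref{step}(2) holds at $k_n$ for $F_t^n$, $B_t$, $\eps=\delta_t$ and
$\eta=2^{-n-5}$, for all $t\le n$.
\end{enumerate}

\begin{proof}[Proof of {\rm(N1)}]
Collect terms using (i). For almost all $k$ we get
$u(k)=\sum_{n\in S_k}b_{z(k,n)}(n)$, where the sets $S_k$ have bounded size,
each $n$ lies in only finitely many of them, and the $z(k,n)$ lie in a fixed
finite set. Replacing $g$ by $-u(k)$ for one large $k$, we may assume that
$g\in G\cap D_0$.

Let $k$ be large. Condition (ii) at $n=\max S_k$ gives $z(k,n)\in mA$. By (i),
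the corresponding term equals $mb_{z(k,n)/m}(n)$, so it lies in $mG$. Remove it
and repeat. In the end all the $z(k,n)$ lie in $mA$, and
$u'(k)=\sum_{n\in S_k}b_{z(k,n)/m}(n)$ is as required.
\end{proof}

\begin{proof}[Proof of {\rm(N2)}]
The sets $E_i$ increase to $D_0$, and $b_z(i)\in E_{i+1}$ for $z\in A_i$. Given
a character $\chi$ of $D_0$ and $n\in\omega$, apply (iii) successively at
$n,n+1,\dots$. The resulting characters converge to a character $\chi'$ with
\begin{equation}\label{approx}
\|\chi'-\chi\|\le2^{1-n}\text{ on }E_n,\qquad
\|\chi'(b_z(i))\|\le2^{1-i}\quad(i\ge n,\ z\in A_i).
\end{equation}
Every extension of $\chi'$ to $D$ lies in $Y$, so $Y$ is dense.
\end{proof}

\begin{proof}[Proof of {\rm(N3)}]
Shrinking $V$, we may assume that
$V=V(\{b_z:z\in B_t\},F_t\cup F',2\delta)$ for some $t$, where $\delta=\delta_t$
and $F'\subset D_1$. Suppose that $d=d_0+d_1\in D_0\oplus D_1$ satisfies
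$\|\chi(d)\|\le1/8$ for all $\chi\in V$. Characters vanishing on $D_0$ show that
$|d_1|_{F',2\delta}\le1/8$.

Choose $n>t$ so large that $B_t\subset A_n$, $F_t\cup\{d_0\}\subset E_n$ and
$2^{1-n}<\min\{\delta,1/16\}$. If $\|\chi\|<\delta$ on $F_t^n$, then the
character $\chi'$ of \eqref{approx} satisfies $\chi'\oplus0\in V$. Hence
$|d_0|_{F_t^n,\delta}\le3/16$. Now apply (iv) at $n-1,n-2,\dots,t$. The errors
add up to at most $1/16$, so
\[
d_0=d'+\sum_{t\le i<n}b_{y_i}(i),\qquad
|d'|_{F_t^t,\delta}+\sum_{t\le i<n}|y_i|_{B_t,\delta}\le\frac14 .
\]
By Lemma \ref{polar}, $d_1$, $d'$ and the $y_i$ lie in finite sets that depend
only on $V$. As $A$ is torsion-free, the number of non-zero $y_i$ is also
bounded in terms of $V$.

Apply this to infinitely many terms of $v$. Pass to a subsequence along which
$d_1$, $d'$ and the list of non-zero $y_i$ are constant, and each of the
corresponding indices $i$ is constant or tends to infinity. This subsequence is
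tame.
\end{proof}

\section{Proof of Proposition \ref{subseq}}

Call a finite set $\W$ of non-zero sequences in $D$ \emph{free} if an integer
combination $\sum_{w\in\W}c_ww$ is wild unless $c_ww=0$ for all $w$. Composing a
free set with a strictly increasing map keeps its members distinct and preserves
their orders.

\begin{lem}\label{dense}
Let $\W$ be free, $V\in\mathcal V$ and $\eps>0$. For almost all $k$, the set
$\{(\chi(w(k)))_{w\in\W}:\chi\in V\}$ is $\eps$-dense in
$\Gamma=\prod_{w\in\W}\T[\ord(w)]$ for the maximum metric.
\end{lem}

\begin{proof}
Let $\U$ be any free ultrafilter. For $V'\in\mathcal V$, let $\Gamma_{V'}$ be
the closure of the set of points $\ulim{\U}(\chi_k(w(k)))_{w\in\W}$ with all
$\chi_k\in V'$. The members of $\mathcal V$ are symmetric and contain $0$, and
each contains $V'+V'$ for some $V'\in\mathcal V$. Therefore
$\Gamma_0=\bigcap_{V'}\Gamma_{V'}$ is a closed subgroup of $\Gamma$.

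Suppose that $\Gamma_0\ne\Gamma$. Then there are integers $c_w$, with some
$c_ww\ne0$, such that $\sum c_wy_w=0$ for all $y\in\Gamma_0$. By compactness,
$\|\sum c_wy_w\|<1/8$ on some $\Gamma_{V'}$. Hence $v=\sum c_ww$ satisfies
$\sup_{\chi\in V'}\|\chi(v(k))\|\le1/8$ for $\U$-many $k$. This contradicts
(N3), since $v$ is wild. So $\Gamma_V=\Gamma$ for every $\U$.

If the lemma failed on an infinite set of indices $k$, with witnesses
$y^k\in\Gamma$, we could take $\U$ containing that set. Then $\ulim{\U}y^k$
would lie outside $\Gamma_V$.
\end{proof}

\begin{lem}\label{thin}
For each $l\ge1$ let $\mathcal T_l$ be a finite family of free sets. There is a
strictly increasing $j$ such that $\W\circ j$ is $l$-good for all $l$ and all
$\W\in\mathcal T_l$.
\end{lem}

\begin{proof}
Suppose that $k\in I_l$ and $j$ is defined below $k$. Put $\eta=\eps_l/N_l$ and
\[
V_{\W,k}=V\bigl(\{h_0,\dots,h_l\},\ \{w(j(k')):w\in\W,\ k'<k\},\ \eta\bigr).
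\]
Choose $j(k)$ above the earlier values so that the conclusion of Lemma
\ref{dense} holds at $j(k)$ for $\W$, $V_{\W,k}$ and $\eta$, for each
$\W\in\mathcal T_l$.

Given $\W\in\mathcal T_l$ and values $y_{w,k}$, choose $\chi_k\in V_{\W,k}$ for
$k\in I_l$ in increasing order, so that
$\sum_{k'\in I_l,\,k'\le k}\chi_{k'}(w(j(k)))$ is within $\eta$ of $y_{w,k}$ for
all $w$. Each later character changes this value by less than $\eta$. Thus
$\sum_{k\in I_l}\chi_k$ lies in $Y_l$ and is as required.
\end{proof}

Part (a) of the proposition follows by taking $\mathcal T_l=\{\{l!s\}\}$. Part
(b) needs one more observation.

\begin{lem}\label{span}
Let $\mathcal S$ be narrow and let $\mathcal Z\subset D_0^\omega$ be countable.
The group generated by $\mathcal S$, $\mathcal Z$ and the eventually constant
sequences is narrow.
\end{lem}

\begin{proof}
A tuple from this group is obtained by applying an integer matrix to a tuple
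$\bar s$ from $\mathcal S$, a tuple from $\mathcal Z$ and a tuple $\bar c$ of
eventually constant sequences. Up to $\Pi$, there are countably many choices of
$\bar s$. Fix one. A permutation fixing the countably many coordinates used by
$\bar s$ moves the finitely many other coordinates used by $\bar c$ into a fixed
countable set. This leaves countably many possibilities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{subseq}{\rm(b)}]
The properties tame, wild, free and $l$-good are $\Pi$-invariant. Every sequence
has a tame or a wild subsequence. Diagonalizing over the countably many orbits
that meet $\langle\mathcal S\rangle$, we find a strictly increasing $j_0$ such
that each member of the narrow group $W=\langle\mathcal S\rangle\circ j_0$ is
tame or wild. Let $E$ be the quotient of $W$ by its subgroup of tame sequences.

Embed $E$ in a direct sum of copies of $\Q$ and $\Q/\Z$. Let $E_m$ consist of
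the elements of $E$ all of whose coordinates have denominator dividing $m!$.
Then $E=\bigcup_mE_m$. By Kulikov's theorem, a subgroup of a direct sum of
cyclic groups is again such a sum. So $E_m$ has a basis of elements of infinite
or prime power order.

Lift each basis element to some $w\in W$. If its order $n$ is finite, replace
$w$ by the sequence $w'\in G[n]^\omega$ of Lemma \ref{pure}. Let $\B_m'$ be the
set of these lifts. Each has the same order as its basis element. A non-zero
element of $E$ is represented by wild sequences, so the finite subsets of
$\B'_m$ are free. A wild sequence has infinite range, which gives (iii). The
formula in Lemma \ref{pure} gives (iv).

We check that the lifts can be taken in one narrow group. The sequences $u=nw-g$
arising in Lemma \ref{pure} lie in the narrow group $W_1$ generated by $W$ and
the eventually constant sequences. After finitely many changes they lie in
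$W_1\cap D_0^\omega$. This set is countable, because $\Pi$ fixes its members. So
countably many sequences $u'\in D_0^\omega$ suffice, and Lemma \ref{span}
applies.

The finite subsets of the sets $\B_m'$ thus fall into countably many orbits. List
representatives of these orbits, let $\mathcal T_l$ consist of the first $l$,
and take $j_1$ from Lemma \ref{thin}. Then $j=j_0\circ j_1$ and
$\B_m=\B'_m\circ j_1$ satisfy (i)--(iv).
\end{proof}

\section{Proof of Proposition \ref{hom}}

The following standard concentration estimate lets us correct a character on
most of a block while hardly changing it on a given finite set. It replaces the
bounded deletion lemma of \cite{TR}.

\begin{lem}\label{conc}
Let $Q$ be a finite group, $\eta>0$, and $E\subset Q^N$ with
$|E|\ge\eta|Q|^N$. For every $y\in Q^N$ there are $u,v\in E$ such that $u-v$ and
$y$ differ in at most $2\sqrt{N/\eta}$ coordinates.
\end{lem}

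\begin{proof}
Let $f(x)$ be the Hamming distance to $E$ from a uniformly random $x\in Q^N$.
Revealing one coordinate at a time writes $f-\mathbb Ef$ as a sum of $N$
orthogonal martingale differences, each bounded by $1$. So $f$ has variance at
most $N$. As $f$ vanishes on $E$, we get $\eta(\mathbb Ef)^2\le N$. Hence
$f(x+y)+f(x)\le2\sqrt{N/\eta}$ for some $x$. Let $u$ and $v$ be points of $E$
nearest to $x+y$ and $x$.
\end{proof}

Choose distinct weak P-points $q_i$ $(i\in\Lambda)$ on the positive integers.
The sets $P\subset\omega$ with $\ulim{q_i}_l|P\cap I_l|/N_l=1$ form a filter
containing the cofinite sets. Extend it to an ultrafilter $\U_i$.

A \emph{requirement of index $i$} is a pair $\rho=(i,w)$ with $w\in\B_i$. We
write $w_\rho=w$ and $x_\rho=x_{i,w}$. A character $\chi$ \emph{meets} $\rho$ if
$\ulim{\U_i}\chi(w_\rho(k))=\chi(x_\rho)$.

\begin{lem}\label{fusion}
Let $g\in G\setminus\{0\}$ and let $J$ be a countable set of requirements. There
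is $\chi\in Y$ that meets all members of $J$ and has $\chi(g)\ne0$. In case
{\rm(B)}, it can be taken $\tau$-continuous on $G[n]$ for every $n\ge1$.
\end{lem}

\begin{proof}
In case (A), put $d_l=1$ and $\Theta=\Hom(D_1,\T)$. In case (B), put $d_l=l!$
and let $\Theta$ be the group of characters of $D_1$ that are $\tau$-continuous
on $t(G)$. Note that $t(G)\subset D_1$. In both cases $\Theta$ separates points,
so it is dense. Let $Y'$ be the group of members of $Y$ whose restriction to
$D_1$ lies in $\Theta$.

Enumerate $J$ as $\rho_0,\rho_1,\dots$. For the indices $i$ occurring in $J$,
choose pairwise disjoint sets $T_i\in q_i$. For $l\in T_i$, let $J_l$ be the set
of requirements of index $i$ among the first $r$, where $r\le l$ is largest such
that the corresponding sequences $d_lw_\rho$ form an $l$-good set. For all other
$l$, put $J_l=\emptyset$. By hypothesis, each $\rho\in J$ of index $i$ belongs
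to $J_l$ for almost all $l\in T_i$. The sets
\[
F_l=\{g\}\cup\{x_{\rho_r}:r<l\}\cup\{w_\rho(k):t<l,\ \rho\in J_t,\ k\in I_t\}
\]
increase with $l$, and $|F_l|\le M_l$.

By (N2) and the density of $\Theta$, choose $\phi_3\in Y'$ with
$\|\phi_3(g)\|>1/4$. Given $\phi_l$, we find $\psi_l\in Y'$ and $P_l\subset I_l$
with $|I_l\setminus P_l|\le N_l/l$ such that, for
$\phi_{l+1}=\phi_l+d_l\psi_l$,
\begin{enumerate}
\item $\|\psi_l(h_r(n))\|\le2\eps_l$ for all $r\le l$ and all $n$;
\item $\|\psi_l(c)\|<\eps_l$ for $c\in F_l$;
\item $\|\phi_{l+1}(w_\rho(k))-\phi_l(x_\rho)\|<3\eps_l$ for $\rho\in J_l$ and
$k\in P_l$.
\end{enumerate}

Put $y_{\rho,k}=\phi_l(x_\rho)-\phi_l(w_\rho(k))$, which lies in
$\T[\ord(w_\rho)]$. Let $Q=\prod_{\rho\in J_l}Q_\rho$, where $Q_\rho$ is
$\T[\ord(w_\rho)]$ if this group is finite and $\T[1/\eps_l]$ otherwise. Choose
$y'\in Q^{I_l}$ within $\eps_l/2$ of $y$ in each entry. By $l$-goodness, for
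each $u\in Q^{I_l}$ there is $\chi_u\in Y_l$ such that
$\|\chi_u(d_lw_\rho(k))-u_{\rho,k}\|\le\eps_l$ for all $\rho\in J_l$ and
$k\in I_l$.

Split $\T$ into half-open arcs of length $\eps_l$. There is $E\subset Q^{I_l}$
of density at least $\eps_l^{M_l}$ such that, for each $c\in F_l$, all the
values $\chi_u(c)$ with $u\in E$ lie in one arc. By Lemma \ref{conc}, there are
$u,v\in E$ such that $u-v$ agrees with $y'$ on a set $P_l$ that omits at most
$2(N_l\eps_l^{-M_l})^{1/2}=N_l/l$ points of $I_l$. Then $\psi_l=\chi_u-\chi_v$
satisfies (1)--(3). Condition (1) and membership in $Y$ involve only $D_0$,
while (2) and (3) are finitely many strict inequalities. So we can change
$\psi_l$ on $D_1$ to put it in $Y'$.

Let $\chi$ be a cluster point of $(\phi_l)$ in $\Hom(D,\T)$. Since
$d_l\eps_l\le2^{-l}$,
\[
\|\chi-\phi_l\|\le2^{1-l}\text{ on }F_l,\qquad
\|(\chi-\phi_l)(h_r(n))\|\le2^{2-l}\quad(r\le l,\ n\in\omega).
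\]
The first estimate with $l=3$ gives $\chi(g)\ne0$. The second gives $\chi\in Y$.
If $\rho\in J_l$ and $k\in P_l$, then $x_\rho\in F_l$ and
$w_\rho(k)\in F_{l+1}$, so (3) yields
\[
\|\chi(w_\rho(k))-\chi(x_\rho)\|\le6\cdot2^{-l}.
\]
For each $l_0\ge3$, the set $\bigcup\{P_l:l\in T_i,\ l\ge l_0\}$ belongs to
$\U_i$. Hence $\chi$ meets every $\rho\in J$. In case (B), $d_l\psi_l$ vanishes
on $G[n]$ for $l\ge n$, so $\chi$ agrees on $G[n]$ with a member of $Y'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hom}]
Fix $g\in G\setminus\{0\}$. Choose a countable set $J$ that contains $\rho$
whenever $g$, or a term of some $w_{\rho'}$ with $\rho'\in J$, has a non-zero
component in $H_{x_\rho}$. Let $\chi$ be given by Lemma \ref{fusion}.

We define a character $\chi_g$. It equals $\chi$ on $D_0\oplus H$ and on each
$H_x$, except when $x=x_\rho$ for some $\rho\notin J$. The remaining summands
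are treated by recursion on $\xi$. If $\rho=(i,w)\notin J$ and $\xi_i=\xi$, then
$\chi_g$ is already defined on $D(\xi)$. The limit $\ulim{\U_i}\chi_g(w(k))$
lies in $\T[\ord(x_\rho)]$. Take it as $\chi_g(x_\rho)$ and extend to
$H_{x_\rho}$.

By the choice of $J$, $\chi_g$ agrees with $\chi$ at $g$, and at $x_\rho$ and
all terms of $w_\rho$ for $\rho\in J$. Thus $\chi_g\in Y$, $\chi_g(g)\ne0$, and
$\chi_g$ meets every requirement. In case (B) only torsion-free summands were
altered, so $\chi_g=\chi$ on $t(G)$. Let $\sigma$ be the topology induced on $G$
by the characters $\chi_g$.
\end{proof}

\section{Proof of Proposition \ref{narrow}}\label{secnarrow}

A \emph{covering system} on a set $Z$ assigns to each countable $x\subset Z$ a
countable family $\K(x)$ of subsets of $Z$, so that $x\cap y$ is always
contained in a member of $\K(x)\cap\K(y)$. Call $Z$ \emph{coverable} if it has a
covering system all of whose sets have size at most $\mu$. This depends only on
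$|Z|$.

Suppose that $Z$ has a covering system $\mathcal A$ whose sets $K$ are
coverable, with witnesses $\K_K$. Then $Z$ is coverable, as witnessed by
$\K(x)=\bigcup_{K\in\mathcal A(x)}\K_K(x\cap K)$.

\begin{lem}
If $\Sq(\mu,\kappa)$ holds, then every cardinal $\lambda\le\kappa$ is coverable.
\end{lem}

\begin{proof}
This is clear for $\lambda\le\mu$. For $\lambda>\mu$ it suffices, by induction,
to find a covering system on $\lambda$ with sets of size less than $\lambda$. If
$\operatorname{cf}\lambda>\omega$, take
$\mathcal A(x)=\{(\sup z)+1:z\subset x\}$, which is a countable set of ordinals.

Suppose that $\operatorname{cf}\lambda=\omega$, and let infinite cardinals
$\lambda_n$ increase to $\lambda$. List the countable subsets of $\lambda$ as
$(z_\alpha:\alpha<\lambda^+)$. Let $(C_\beta)$ be a $\square_\lambda$-sequence.
Thus, for limit $\beta<\lambda^+$, the set $C_\beta$ is closed and unbounded in
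$\beta$, it has order type at most $\lambda$, and $C_\gamma=C_\beta\cap\gamma$
at each of its limit points $\gamma$. Define $K_{0,n}=\emptyset$,
$K_{\alpha+1,n}=K_{\alpha,n}\cup z_\alpha$ and, for limit $\beta$,
\[
K_{\beta,n}=\bigcup\{K_{\alpha,n}:\alpha\in C_\beta,\
\operatorname{otp}(C_\beta\cap\alpha)<\lambda_n\}.
\]
By induction on $\beta$, the sets $K_{\beta,n}$ increase with $n$ and have size
at most $\lambda_n$, and for each $\alpha<\beta$ we have
$K_{\alpha,n}\subset K_{\beta,n}$ for almost all $n$. If
$\operatorname{cf}\beta>\omega$, each countable subset of $K_{\beta,n}$ lies in
$K_{\gamma,n}$ for a sufficiently large limit point $\gamma<\beta$ of $C_\beta$.

Let the \emph{rank} of a countable $z\subset\lambda$ be the least $\alpha$ such
that $z\subset K_{\alpha,n}$ for some $n$. For countable $x$, the set $R(x)$ of
ranks of subsets of $x$ is countable. Otherwise, take subsets of $x$ whose ranks
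form a strictly increasing $\omega_1$-sequence, with supremum $\beta$. Each lies
in one of the sets $x\cap K_{\beta,n}$. These countably many sets have rank less
than $\beta$, so the sequence is bounded below $\beta$, a contradiction.

The rank of $x\cap y$ belongs to $R(x)\cap R(y)$. So
$\mathcal A(x)=\{K_{\alpha,n}:\alpha\in R(x),\ n\in\omega\}$ is a covering
system.
\end{proof}

\begin{proof}[Proof of Proposition \ref{narrow}]
Let $\K$ witness that $\kappa$ is coverable, and fix an injection $f_K:K\to\mu$
for each of its sets. For $s\in D^\omega$ choose an injection
$e_s:\omega\to\kappa$ whose range contains all coordinates used by $s$. The
\emph{colour} of $s$ consists of:
\begin{itemize}
\item the sequence in $D_0\oplus(\Q\oplus\Q/\Z)^{(\omega)}$ obtained by pulling
$s$ back along $e_s$;
\item the countable set of partial functions $f_K\circ e_s$ with
$K\in\K(\operatorname{ran}e_s)$.
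\end{itemize}
There are at most $\mu^\omega=\mu$ colours. For any $s$ and $s'$, the relation
$\{(m,n):e_s(m)=e_{s'}(n)\}$ equals $\{(m,n):f_Ke_s(m)=f_Ke_{s'}(n)\}$ for some
$K$ in $\K(\operatorname{ran}e_s)\cap\K(\operatorname{ran}e_{s'})$. So only
countably many such relations occur within one colour. The orbit of a tuple of
sequences of that colour is determined by these relations between its entries,
since a bijection between countable subsets of $\kappa$ extends to a
permutation. Hence each colour class is narrow.
\end{proof}

\section{Proof of Proposition \ref{torsion}}

Give $G$ a countably compact group topology and fix $p$. Let $f_k$ be the
dimension of $(p^kG)[p]/(p^{k+1}G)[p]$ over $\Z/p\Z$. A basic subgroup of the
$p$-primary component of $G$ has the form
$\bigoplus_k(\Z/p^{k+1}\Z)^{(f_k)}$. Its $k$-th term is bounded and pure in $G$,
so it is a direct summand of $G$. If $f_k\ge\cc$, then
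$G\cong G\times(\Z/p^{k+1}\Z)^\omega$. This product is countably compact and has
non-trivial convergent sequences, as in the torsion case \cite{GGT}. Hence
$f_k<\cc$ for all $k$.

The closed subgroup $G[p]$ is finite or has size at least $\cc$, so (i) follows.
A reduced $p$-group with basic subgroup $B$ has size at most $|B|^\omega$
(Kulikov; see \cite[\S34]{Fuchs}), which gives (ii).

For (iii), suppose that $|G[p]|>2^\cc$. Write $G=\Delta\oplus R$, where $\Delta$
is the largest divisible $p$-subgroup, and put $P=\Delta[p]$. By (ii),
$|G[p]/P|\le\cc$, so $|P|>2^\cc$.

\begin{lem}
There is a continuous homomorphism $f:G\to\T^\omega$ with $f(P)=\T[p]^\omega$.
\end{lem}

\begin{proof}
Let $S_0=(\Z/p\Z)^{(\omega)}$. Choose embeddings $e_\alpha:S_0\to P$, for
$\alpha<(2^\cc)^+$, whose images form a direct sum. For each $\alpha$ and each
$s\in S_0^\omega$, choose a free ultrafilter along which $e_\alpha\circ s$
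converges in $G[p]$. Record this ultrafilter and the class of the limit modulo
$P$. There are at most $(2^\cc)^\cc=2^\cc$ possible records for an index
$\alpha$, so two indices $\alpha\ne\beta$ have the same record. Then
$S=(e_\alpha-e_\beta)(S_0)$ is an infinite subgroup of $P$, and every sequence
in $S$ has an ultrafilter limit in $P$.

Continuous characters of $G$ separate the points of $S$. So there are continuous
characters $\chi_n$ $(n\in\omega)$ whose restrictions to $S$ are linearly
independent over $\Z/p\Z$. Put $f=(\chi_n)_n$. Then $f(S)$ is dense in
$\T[p]^\omega$. Given $y\in\T[p]^\omega$, take $s_n\in S$ with $f(s_n)\to y$. An
ultrafilter limit of $(s_n)$ in $P$ is mapped to $y$.
\end{proof}

Consider
\[
\tilde G=\{(g,y)\in G\times\T^\omega:f(g)=py\}.
\]
This is a closed subgroup of $G\times\T^\omega$, so it is countably compact. The
projection $\tilde G\to G$ is onto. Its kernel $C=\{0\}\times\T[p]^\omega$ is
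infinite, compact and metrizable, so $\tilde G$ has non-trivial convergent
sequences. We reach a contradiction by showing that $\tilde G\cong G$ as
abstract groups.

Let $\tilde\Delta$ be the preimage of $\Delta$ in $\tilde G$. It is a $p$-group.
Given $c\in\T[p]^\omega$, choose $d\in P$ with $f(d)=c$ and $y\in\T^\omega$ with
$py=c$. Then $(d,y)\in\tilde\Delta$ and $p(d,y)=(0,c)$. So
$C\subset p\tilde\Delta$. Since $\tilde\Delta/C\cong\Delta$ is divisible,
$\tilde\Delta$ is divisible too. The divisible $p$-groups $\tilde\Delta$ and
$\Delta$ have the same uncountable size, so they are isomorphic. Therefore
\[
\tilde G\cong\tilde\Delta\oplus\tilde G/\tilde\Delta\cong\Delta\oplus R=G.
\]
This proves (iii). Finally, $t(G)$ is the union of the groups $G[n]$ with
$n\ge1$, and each of them has size at most $2^\cc$ by (iii). \qed

\end{document}
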